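\documentclass[a4paper,UKenglish,numberwithinsect]{lipics-v2019}

\title{A Short Analysis of Dynamic Trapezoidal Search Trees}
\author{Claude}{}{}{}{}
\date{Autonomous unpublished manuscript}
\authorrunning{Claude}
\Copyright{Claude}

\usepackage{amsmath,amsthm,amssymb}
\hideLIPIcs
\nolinenumbers

\renewcommand{\O}{\mathcal{O}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\dom}{\Delta_0}
\newcommand{\nd}[1]{\langle #1\rangle}
\newcommand{\partition}{\operatorname{Partition}}
\newcommand{\merge}{\operatorname{Merge}}
\newcommand{\vPart}{\operatorname{V-Partition}}
\newcommand{\vMerge}{\operatorname{V-Merge}}
\newtheorem{obs}[theorem]{Observation}

\begin{document}
\maketitle

\begin{abstract}
Brankovic, Grujic, van Renssen and Seybold update the Trapezoidal Search Tree (TST) of $n$ non-crossing segments in expected $\O(\log^2 n)$ operations.
We give a short, self-contained proof of this bound for their insertion and deletion algorithms.
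It covers the work of an update by root-to-leaf paths, counts the paths with a harmonic sum, and bounds their length as in Quicksort.

The bound concerns the update of a random segment of an arbitrary set.
We derive it from a bound that holds for each individual segment, and show that a worst-case segment needs $\Omega(n)$ operations.
\end{abstract}

\section{Motivation}
Point location among line segments has a particularly simple randomized solution: cut the plane along a random segment and along the verticals through its endpoints, and recurse in the resulting trapezoids.
The recursion tree is the Trapezoidal Search Tree.
When segments come and go, one can keep the tree random by giving each new segment a random position in the priority order and repairing the subtrees that it disturbs.
Brankovic et al.~\cite{BGRS} do this with four recursive primitives.
The subject of this note is the cost of their method, which turns out to have an analysis as elementary as the algorithm.

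\subsection{Related Work}
Randomized trapezoidal point location goes back to Mulmuley~\cite{Mulmuley90} and Seidel~\cite{Seidel91}.
The tree variant was studied as a binary space partition by Agarwal et al.~\cite{AEG98,AGMV00}.
On non-crossing segments, it has expected size $\O(n\log n)$ and, with high probability, depth $\O(\log n)$.
Mulmuley~\cite{MulmuleyBook} and Schwarzkopf~\cite{Schwarzkopf91} dynamized randomized incremental constructions for random update sequences.

The only earlier analysis of the recursive TST updates that we know of is the original one~\cite[Section~4]{BGRS}.
It relates the tree to the trapezoidal decompositions of all prefixes of the priority order and uses backward analysis to count the nodes of each priority in the zone of the new segment.
Combined with the size bound of~\cite{AEG98}, these counts are summed once for the affected subtrees and once more, in dyadic batches, for the search.
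The work of the primitives is then charged to the subtree sizes.

We borrow three ideas.
Paterson and Yao~\cite{PY90} count the fragments in a random binary space partition by a harmonic sum along each cut.
Brankovic and Seybold~\cite[Section~3]{BS22} observe, for the search DAG, that the nodes met by a vertical query segment are covered by one search path per trapezoid met.
Finally, our proof of the known depth bound adapts the textbook argument for the recursion depth of Quicksort.

\subsection{Contribution}
We prove the main theorem of~\cite{BGRS}, that inserting a segment $s\in S$ in a random TST over the other segments of $S$ has expected cost $\O(\log^2|S|)$, together with the same bound for deletion.
The new step is deterministic: all recursive calls of an update lie on root-to-leaf paths, with $\O(1)$ paths for each crossing of a vertical cut and a segment in which $s$ is involved (Lemma~\ref{lem:visits}).
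The proof needs no trapezoidal decompositions, zones, backward analysis or size bound, and it relies on no cited theorem.
Section~\ref{sec:algos} restates the algorithms of~\cite{BGRS} and verifies their correctness, and Section~\ref{sec:count} contains the analysis.

The quantifier on $s$ needs care.
The theorem in~\cite{BGRS} is worded for any $s\in S$, but the computations behind it average over $s$.
Gudmundsson and Seybold~\cite[Section~1]{GS22} later note that the bound requires a random update.
Section~\ref{sec:adv} shows that it is indeed false for a worst-case $s$, for any algorithm that stores the tree explicitly.
We therefore prove the theorem for arbitrary $S$ and uniformly random $s\in S$, and strengthen it by an explicit bound for every fixed $s$.
Like that theorem, ours is about the tree. We do not treat the transfer to the search DAG that is also discussed in~\cite{BGRS}.

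\section{Basic Definitions and Properties}\label{sec:defs}
Let $S$ be a set of $n\geq 2$ non-crossing segments in an open axis-parallel box $\dom$.
After the symbolic perturbation of~\cite[Section~2]{BGRS}, the segments are pairwise disjoint and their $2n$ endpoints have distinct $x$-coordinates.
We fix $s\in S$ and write $S-s$ for $S\setminus\{s\}$.

Placing $s$ at a uniform position in a uniformly random order of $S-s$ gives a uniformly random \emph{priority order} of $S$.
All probabilities refer to this order, as do the words \emph{first}, \emph{second} and \emph{precedes}.
As in the theorem of~\cite{BGRS}, comparing two priorities takes constant time.

\subsection{Trapezoidal Search Trees}
A \emph{trapezoid} is a non-empty open region whose top and bottom each lie on a segment of $S$ or a side of $\dom$, and whose left and right sides each lie on a vertical through an endpoint or a side of $\dom$.
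There are at most $N=(2n+2)^4$ trapezoids.

Let $t\in S$ meet a trapezoid $\Delta$. By disjointness, $t$ can leave $\Delta$ only through its vertical sides.
The \emph{wall} of an endpoint $q\in\Delta$ of $t$ is the vertical chord of $\Delta$ through $q$.
Cutting $\Delta$ along these walls and then along $t$ gives trapezoids $\Delta_l,\Delta_a,\Delta_b,\Delta_r$, which lie left of, above, below and right of $t$.
Here $\Delta_l$ or $\Delta_r$ is absent if the corresponding endpoint is not in $\Delta$.

For $U\subseteq S$, the tree $\T(U,\Delta)$ has a root with \emph{region} $\Delta$.
The root is a leaf if no segment of $U$ meets $\Delta$.
Otherwise its \emph{label} is the first segment $t\in U$ that meets $\Delta$, and its subtrees $L,A,B,R$ are the trees of $U$ on $\Delta_l,\Delta_a,\Delta_b,\Delta_r$.
We write such a tree as $\nd{t;L,A,B,R}$, with $\emptyset$ for an absent subtree.
The TST of $U$ is $\T(U,\dom)$. (Its binary form stores each of our nodes as at most three nodes, one per cut.)

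We abbreviate $\T(\Delta)=\T(S-s,\Delta)$.
Every tree passed to or returned by a primitive will have this form.

\subsection{Search Paths}
Let $h\leq n$ be the largest number of nodes on a root-to-leaf path of $\T(\Delta)$, taken over \emph{all} trapezoids $\Delta$.

\begin{lemma}[Height]\label{lem:height}
There is a $k=\O(\log n)$ with $\Pr[h>k+1]\leq n^{-3}$.
\end{lemma}
\begin{proof}
Call a point generic if it lies on no segment and on no vertical through an endpoint.
Fix $\Delta$ and a generic $z\in\Delta$, and follow $z$ down $\T(\Delta)$.
Let $m_j$ count the segments of $S-s$ that meet the region reached after $j$ steps, with $m_j=0$ once a leaf is reached.

Condition on the first $j$ labels of the path, and suppose that $m_j>0$.
The condition says nothing about the relative order of the $m_j$ remaining segments, so the next label $t$ is uniform among them.
Divide them into four lists: vertically above $z$, vertically below $z$, entirely left of $z$, and entirely right of $z$.
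Sort the first two by increasing vertical distance from $z$ and the other two by increasing horizontal distance.
The child region containing $z$ is met neither by $t$ nor by any segment farther down the list of $t$.
If the lists have lengths $a_1,\dots,a_4$, the conditional expectation of $m_j-m_{j+1}$ is thus at least
\[
\frac{1}{m_j}\sum_{i=1}^4\frac{a_i(a_i+1)}{2}~\geq~\frac{m_j}{8}~.
\]
Hence $\Pr[m_k\geq1]\leq\E[m_k]\leq(7/8)^k n$.

Choose in advance one generic point in each trapezoid.
Since leaf regions are trapezoids, every root-to-leaf path is followed by one of these points.
A union bound over $\Delta$ and $z$ gives $\Pr[h>k+1]\leq N^2(7/8)^k n$, which is at most $n^{-3}$ for some $k=\O(\log n)$.
\end{proof}

\begin{obs}[Path Covering]\label{obs:paths}
Let $\sigma$ be either $s$ or a vertical chord of $\Delta$ that contains no endpoint of $S-s$.
If the cuts of $\T(\Delta)$ cross $\sigma$ in $c$ points, then the nodes whose regions meet $\sigma$ lie on at most $c+1$ root-to-leaf paths.
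\end{obs}
\begin{proof}
The $c$ points divide $\sigma\cap\Delta$ into at most $c+1$ pieces, each inside a leaf region.
An open region that meets $\sigma$ meets a piece, so its node is on the path to the leaf of that piece.
\end{proof}

Note that only walls can cross $s$, and only segments can cross a vertical chord.

\section{Recursive Primitives for Updates}\label{sec:algos}
The algorithms in this section are those of~\cite{BGRS} for non-crossing segments.
A partition takes $\T(\Delta)$ and a cut that divides $\Delta$ into trapezoids $\Delta^-$ and $\Delta^+$, and returns $\T(\Delta^-)$ and $\T(\Delta^+)$.
A merge does the opposite.
A leaf is partitioned into two leaves, and two leaves are merged into one.
For a subtree $Y$, we denote the results of its recursive partition by $Y^-$ and $Y^+$.
Absent subtrees are skipped.

\subsection{Vertical Partitions and Merges}
Let the cut be a vertical chord $\sigma$ that contains no endpoint of $S-s$, with $\Delta^-$ on its left.
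Then $\vPart$ maps $\nd{t;L,A,B,R}$ to the following pair.
\[
\begin{array}{l|l|l}
 & \T(\Delta^-) & \T(\Delta^+)\\ \hline
t\text{ crosses }\sigma & \nd{t;L,A^-,B^-,\emptyset} & \nd{t;\emptyset,A^+,B^+,R}\\
t\text{ is left of }\sigma & \nd{t;L,A,B,R^-} & R^+\\
t\text{ is right of }\sigma & L^- & \nd{t;L^+,A,B,R}
\end{array}
\]
This is correct by induction, because $t$ is still the first segment in each part of $\Delta$ that it meets.

The inverse $\vMerge$, which we write as $\oplus$, reads the table backwards.
The two roots identify the row.
Equal labels mean the first row, and otherwise $t$ is the earlier label, where a leaf counts as last.
Both primitives therefore make \emph{one call for each node of $\T(\Delta)$ whose region meets $\sigma$}.
(In~\cite{BGRS}, merges already stop when one argument is a leaf. This only saves calls.)

\subsection{Edge Partitions and Merges}
Let $s$ cross $\Delta$ from its left side to its right side, with $\Delta^-$ below $s$.
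Then $\partition$ maps $\nd{t;L,A,B,R}$ to the following pair.
\[
\begin{array}{l|l|l}
 & \T(\Delta^-) & \T(\Delta^+)\\ \hline
t\text{ is below }s & \nd{t;L^-,A^-,B,R^-} & L^+\oplus(A^+\oplus R^+)\\
t\text{ is above }s & L^-\oplus(B^-\oplus R^-) & \nd{t;L^+,A,B^+,R^+}
\end{array}
\]
Again $t$ is still first on its own side of $s$.
The other side is the union of up to three trapezoids, separated by the parts of the walls of $t$ that lie beyond $s$.
These parts contain no endpoint, so $\vMerge$ applies, and correctness follows by induction.
Thus $\partition$ makes \emph{one call for each node whose region meets $s$, and starts one $\vMerge$ for each wall that crosses $s$}.

The inverse $\merge$ takes the earlier root label $t$, which identifies the row.
It undoes the operations $\oplus$ by applying $\vPart$ to the other tree along the extended walls of $t$, and then recurses.

\subsection{Insertions and Deletions}
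To insert $s$, we descend from the root of $\T(\dom)$ through the nodes whose regions meet $s$.
The search stops at leaves and at nodes whose label is preceded by $s$. These nodes are \emph{affected}.
Their regions are disjoint, and $s$ precedes all other segments that meet them.

By the definition of the trees, $\T(S,\dom)$ arises from $\T(\dom)$ by replacing each affected subtree $\T(\Delta)$ with
$\nd{s;\T(\Delta_l),\T(\Delta_a),\T(\Delta_b),\T(\Delta_r)}$,
where the parts of $\Delta$ are now those cut by $s$.
We obtain $\T(\Delta_l)$ and $\T(\Delta_r)$ by $\vPart$ at the endpoints of $s$ in $\Delta$, and then apply $\partition$ to the remaining \emph{middle tree}.

To delete $s$, we perform the same search, which now stops at the nodes labelled $s$.
At each of them we undo the steps above with $\merge$ and $\vMerge$.
The calls of the deletion correspond one-to-one to those of the insertion.
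Each call takes constant time, apart from the calls it makes.

\section{Counting Search Paths Along Vertical Rays}\label{sec:count}
Shoot a ray upwards and a ray downwards from each endpoint of $S$.
For one of these $4n$ rays $\rho$, let $t_0$ be the segment at which it starts and let $t_1,t_2,\ldots$ be the other segments of $S$ that it meets, in the order along $\rho$.
We call each pair $(\rho,i)$ with $i\geq1$ a \emph{crossing} on $t_i$.

The \emph{weight} $w(s)$ is the sum of $1/i$ over all crossings $(\rho,i)$ on $s$.
It depends only on the geometry.
Each ray distributes at most $H_n=1+\frac12+\dots+\frac1n$ among the segments, so
\begin{equation}\label{eq:weight}
\sum_{s\in S}w(s)~\leq~4nH_n~.
\end{equation}

\begin{definition}[Active Crossings]
A crossing $(\rho,i)$ is \emph{active} if it has one of these types:
\begin{enumerate}
\item $s=t_0$, and $s$ is first among $t_0,\dots,t_i$;
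\item $s=t_i$, and $t_0$ is first among $t_0,\dots,t_{i-1}$;
\item $s\in\{t_1,\dots,t_{i-1}\}$, and $s$ is first and $t_0$ second among $t_0,\dots,t_i$.
\end{enumerate}
Let $X_1,X_2,X_3$ count the crossings of each type, and let $X=X_1+X_2+X_3$.
\end{definition}

Informally, these are the crossings on the walls of $s$, those of other walls with $s$, and those that disappear because $s$ blocks a wall.

\begin{lemma}[Crossing Count]\label{lem:cross}
$\E[X]\leq 4H_n+2w(s)$.
\end{lemma}
\begin{proof}
On each of the four rays of $s$, the $i$-th crossing is active with probability $1/(i+1)$.
A ray with $t_r=s$ for some $r\geq1$ contributes at most
$\frac1r+\sum_{i>r}\frac{1}{(i+1)i}\leq\frac2r$.
The other rays have no active crossing.
\end{proof}

\begin{lemma}[Node Visits]\label{lem:visits}
For every priority order, inserting $s$ takes at most $4h(1+X)$ search steps and calls of primitives.
\end{lemma}
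\begin{proof}
Consider a wall of a node with label $t_0$ in any tree $\T(\Delta)$.
A segment that crosses the wall meets the region of the node. Hence
\begin{equation}\label{eq:star}
t_0\text{ precedes every segment of }S-s\text{ that crosses the wall.}
\end{equation}
In particular, if the wall crosses $s$, it does so in a crossing of type~2.
The walls of one tree, or of several trees with disjoint regions, are pairwise disjoint, so at most $X_2$ of them cross $s$.
We now apply Observation~\ref{obs:paths} to each stage of the insertion.
\begin{itemize}
\item The search is covered by $1+X_2$ paths of $\T(\dom)$.
A path contains at most one affected node, so there are at most $1+X_2$ middle trees.

\item $\vPart$ is started twice, on the chords through the endpoints of $s$.
The chords lie in affected regions, so $s$ precedes all segments that cross them, and these crossings have type~1.
The calls are covered by $2+X_1$ paths.

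\item $\partition$ is started once per middle tree, and these trees have disjoint regions.
Its calls are covered by $(1+X_2)+X_2$ paths.

\item $\vMerge$ is started once for each of the at most $X_2$ walls of the middle trees that cross $s$.
Its chord is the part of the wall beyond $s$.
The label $t_0$ of the wall meets an affected region, so $s$ precedes $t_0$.
By~\eqref{eq:star}, every crossing on the chord therefore has type~3.
The chords are disjoint, so the calls are covered by $X_2+X_3$ paths in the merged trees.
\end{itemize}
In total there are at most $4+X_1+4X_2+X_3\leq4(1+X)$ paths, each with at most $h$ nodes.
\end{proof}

\begin{theorem}\label{thm:main}
Let $S$ be a set of $n\geq2$ non-crossing segments.
For every $s\in S$, inserting $s$ in a random TST over $S-s$, or deleting it from a random TST over $S$, has expected cost
\[
\O\big((\log n+w(s))\log n\big)~.
\]
For $s$ chosen uniformly from $S$, the expected cost is $\O(\log^2 n)$.
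\end{theorem}
\begin{proof}
By Lemma~\ref{lem:visits}, both updates cost $\O(h(1+X))$.
We always have $h\leq n$ and $1+X\leq4n^2$, so Lemmas~\ref{lem:height} and~\ref{lem:cross} give
\[
\E[h(1+X)]~\leq~(k+1)(1+\E[X])+4n^3\Pr[h>k+1]~\leq~(k+1)\big(1+4H_n+2w(s)\big)+4~.
\]
This is the first claim.
The second follows since, by~\eqref{eq:weight}, the average weight is at most $4H_n$.
\end{proof}

\section{Random vs Adversarial -- Why the Weight Is Needed}\label{sec:adv}
This section is not part of the proof of Theorem~\ref{thm:main}.
It shows that the dependence on $s$ cannot be removed.
An insertion has to write every node labelled $s$, and heavy segments label many nodes.

\begin{obs}
The expected number of nodes labelled $s$ in $\T(S,\dom)$ is at least $1+w(s)/2$.
\end{obs}
\begin{proof}
Let $(\rho,r)$ be a crossing on $s$, where $\rho$ starts at the endpoint $q$ of $t_0$.
With probability $1/(r+1)\geq1/(2r)$, the segment $t_0$ is first among $t_0,\dots,t_r$. Suppose that it is.
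The search for $q$ reaches a node $v$ labelled $t_0$.
The top and bottom of its region lie on the box or on labels of ancestors, which precede $t_0$.
So the wall of $q$ passes through $t_1,\dots,t_r=s$.
The point where it crosses $s$ lies only in the regions of $v$ and its ancestors, none of which is labelled $s$.

In expectation, such points divide $s$ into at least $1+w(s)/2$ pieces.
Every piece meets the region of a node labelled $s$, and by convexity no such region meets two pieces.
\end{proof}

Now let $s$ be a long horizontal segment, and place $n-1$ short segments with disjoint $x$-ranges above it.
Then $w(s)=2(n-1)$, and inserting $s$ creates at least $n$ nodes in expectation.
Hence no algorithm that stores the TST explicitly achieves $\O(\log^2 n)$ for every fixed segment.

\end{document}
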